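\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dp}{\mathcal{D}^{1,p}(\mathbb{R}^N)}

\begin{document}

\title[A short proof of sharp asymptotic estimates]{A short proof of the
asymptotic estimates for quasilinear elliptic equations with critical
Sobolev growth and Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiang's optimal estimates, at the origin and at
infinity, for finite energy solutions of
\[
-\Delta_pu-\frac{\mu}{|x|^p}|u|^{p-2}u=Q(x)|u|^{\frac{Np}{N-p}-2}u
\quad\text{in }\R^N,
\]
where $1<p<N$, $0\le\mu<((N-p)/p)^p$ and $Q$ is bounded. Both estimates
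follow, with explicit constants, from one inequality for the sets
$\{u>k|x|^{-\gamma}\}$. No preliminary decay estimate, regularity theory,
barrier or comparison principle is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $p\in(1,N)$ and put $\nu=(N-p)/p$ and $p^*=Np/(N-p)$. Given
$0\le\mu<\nu^p$ and $Q\in L^\infty(\R^N)$, consider the equation
\begin{equation}\label{eq:main}
-\Delta_pu-\frac{\mu}{|x|^p}|u|^{p-2}u=Q(x)|u|^{p^*-2}u,\qquad x\in\R^N,
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. We work in
the space $\Dp$ of functions in $L^{p^*}(\R^N)$ with gradient in
$L^p(\R^N)$, in which $C_0^\infty(\R^N)$ is dense. On this space we have
the Sobolev and Hardy inequalities
\[
\|w\|_{p^*}\le C\|\nabla w\|_p,\qquad
\nu^p\int\frac{|w|^p}{|x|^p}\le\int|\nabla w|^p.
\]
Since $\mu<\nu^p$, they give
\begin{equation}\label{eq:coercive}
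\|w\|_{p^*}^p\le CJ(w),\qquad\text{where}\quad
J(w)=\int\Big(|\nabla w|^p-\mu\frac{|w|^p}{|x|^p}\Big).
\end{equation}
We call $u\in\Dp$ a weak solution of \eqref{eq:main} when
\begin{equation}\label{eq:weak}
\int\Big(|\nabla u|^{p-2}\nabla u\cdot\nabla\psi
-\frac{\mu}{|x|^p}|u|^{p-2}u\psi\Big)=\int Q|u|^{p^*-2}u\psi
\end{equation}
for every $\psi\in C_0^\infty(\R^N)$, and hence for every $\psi\in\Dp$.
The behavior of solutions is governed by the two roots
$0\le\gamma_1<\nu<\gamma_2\le(N-p)/(p-1)$ of
\begin{equation}\label{eq:roots}
(N-p)\gamma^{p-1}-(p-1)\gamma^p=\mu.
\end{equation}

When $\mu=0$, we have $\gamma_1=0$, and the issue is the decay at infinity.
Cao, Peng and Yan \cite{CPY} obtained it with an arbitrarily small loss in
the exponent. V\'etois \cite{V} reached the exponent $\gamma_2$ by
combining a bound in a weak Lebesgue space, a blow-up argument and local
elliptic estimates. See \cite{SV} for weighted equations.

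When $p=2$, the function $|x|^{\gamma_1}u$ solves a weighted equation
without Hardy term. Cao and Han \cite{CH} and Han \cite{H} bounded it near
the origin by Moser iteration. For $Q\equiv1$, Cao and Yan \cite{CY}
treated infinity by the Kelvin transform.

For general $p$ and $\mu$, Abdellaoui, Felli and Peral \cite{AFP} analyzed
the positive radial solutions with $Q\equiv1$, and Xiang \cite{X} obtained
the optimal estimates for all weak solutions. His proof first derives a
non-optimal pointwise bound, by hole filling and two Moser iterations. It
then constructs barriers, and compares them with $u$ by means of comparison
principles for bounded and exterior domains. The anisotropic version
\cite{EMSV} and the recent fractional version \cite{LSW} follow the same
plan.

We give a direct proof of the main theorem of \cite{X}, in the following
form.

\begin{theorem}\label{thm:main}
There is $\epsilon_0=\epsilon_0(N,p,\mu,\|Q\|_\infty)>0$ with the following
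property. Let $u\in\Dp$ be a weak solution of \eqref{eq:main}, and choose
$\rho>0$ so small that
\begin{equation}\label{eq:small}
\|u\|_{L^{p^*}(B_\rho)}+\|u\|_{L^{p^*}(\R^N\setminus B_{1/\rho})}
\le\epsilon_0.
\end{equation}
Then
\begin{align}
|u(x)|&\le2(\rho/2)^{\gamma_1-\nu}\,|x|^{-\gamma_1}
&&\text{for }|x|<\rho/2,\label{eq:origin}\\
|u(x)|&\le2\rho^{\nu-\gamma_2}\,|x|^{-\gamma_2}
&&\text{for }|x|>2/\rho.\label{eq:infinity}
\end{align}
Moreover, there is a constant $K$, depending on $u$, such that
\begin{equation}\label{eq:global}
|u(x)|\le K\min\{|x|^{-\gamma_1},|x|^{-\gamma_2}\}\qquad\text{in }\R^N.
\end{equation}
\end{theorem}

In \cite[Theorem 1.1]{X}, the constants and radii may depend on $N$, $p$,
$\mu$, $\|Q\|_\infty$, $\|u\|_{p^*}$ and a radius $\rho$ as in
\eqref{eq:small}. Thus \eqref{eq:origin} and \eqref{eq:infinity} contain
that theorem, including the dependence of its constants.

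As a complement we also recover \cite[Theorem 1.2]{X}, by which neither
exponent can be improved. It plays no role in the proof of
Theorem \ref{thm:main}.

\begin{theorem}\label{thm:lower}
Suppose that $Q\ge0$ and that $u\ge0$ is a weak solution of
\eqref{eq:main}, and put $m=\inf_{\partial B_1}u$. Then
$u(x)\ge m|x|^{-\gamma_1}$ for $|x|<1$, and $u(x)\ge m|x|^{-\gamma_2}$ for
$|x|>1$.
\end{theorem}

Here is the idea of the proof of Theorem \ref{thm:main}. Let $\gamma$ be
either root of \eqref{eq:roots}. Truncate $u$ at the expected profile,
$v=\min\{u,k|x|^{-\gamma}\}$, and let $\varphi=(u-v)^2/u$ on $\{u>v\}$ and
$\varphi=0$ elsewhere. We show that
\[
\|\varphi\|_{p^*}^p\le CJ(\varphi)\le C'\big(J(u)-J(v)\big)
\le C'\|Q\|_\infty\int_{\{u>k|x|^{-\gamma}\}}u^{p^*}.
\]
Because $p^*>p$, this is a superlinear recursion between level sets, and it
forces them to be null for large $k$. The power $|x|^{-\gamma}$ is used only
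where it lies below $u$. Its infinite energy is therefore harmless, and the
two roots are treated alike. The square in $\varphi$ makes the middle
inequality hold for all $p>1$ at once. A cut-off function is needed only to
express the constants in terms of $\rho$.

The ingredients are known. Lemma \ref{lem:picone} is a case of the Picone
identity of Allegretto and Huang \cite{AH}. Together with the inequality
\eqref{eq:PG}, it is the ``simplified energy'' of Pinchover, Tertikas and
Tintarev \cite[Section 2]{PTT}. The test function $(u^p-v^p)/u^{p-1}$ is
that of D\'{\i}az and Sa\'a \cite{DS} and Lindqvist \cite{L}, and it is used
in \cite{X} to prove the comparison principles. The iteration is De
Giorgi's \cite{DG}; in \cite{LSW} it yields local boundedness under a
smallness condition like \eqref{eq:small}. Measuring $u$ against
$|x|^{-\gamma}$ inside an iteration goes back, for $p=2$, to \cite{CH,H},
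and the introduction of \cite{LSW} describes related work on radial
solutions of fractional equations with $p\ge2$. What we add is the level set
estimate of Lemma \ref{lem:level}, which replaces all the stages of the
earlier proof.

Section 2 contains two elementary lemmas, Section 3 the level set estimate,
and Section 4 the proofs of the theorems. We write $B_R$ for the ball of
radius $R$ centered at the origin, and $\int$ for $\int_{\R^N}$. Constants
$C$ depend only on $N,p,\mu$ and $\|Q\|_\infty$. Pointwise statements are
meant almost everywhere, so they hold everywhere in $\R^N\setminus\{0\}$
for a continuous representative.

\section{Preliminary estimates}

For $z,\xi\in\R^N$ and $a,c\ge0$, set
\[
P(z,\xi)=|\xi+z|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot z,\qquad
G(a,c)=a^2(a+c)^{p-2},
\]
with $G(0,0)=0$. Both functions are homogeneous of degree $p$, and
$G(a,c)\le(a+c)^p$.

\begin{lemma}\label{lem:elementary}
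The function $G$ is nondecreasing in $a$, and
\begin{gather}
G(\lambda a,c)\le\lambda^{2p}G(a,c)\qquad\text{for }\lambda\ge1,
\label{eq:doubling}\\
C^{-1}G(|z|,|\xi|)\le P(z,\xi)\le CG(|z|,|\xi|).\label{eq:PG}
\end{gather}
\end{lemma}

\begin{proof}
Write $G=\frac{a^2}{a+c}\,(a+c)^{p-1}$. Both factors increase with $a$.
Replacing $a$ by $\lambda a$ multiplies them by at most $\lambda^2$ and
$\lambda^{p-1}$ respectively, and $p+1<2p$.

In \eqref{eq:PG} we may assume $|z|+|\xi|=1$, so that $G=|z|^2$. If
$|z|\le1/3$, the segment from $\xi$ to $\xi+z$ lies in
$\{1/3\le|y|\le1\}$. The Hessian of $|y|^p$ has eigenvalues $p|y|^{p-2}$
and $p(p-1)|y|^{p-2}$, so Taylor's formula gives \eqref{eq:PG}. On the
compact set where $|z|\ge1/3$, the function $P$ is continuous, and it is
positive because $|y|^p$ is strictly convex.
\end{proof}

Fix $\gamma\in\{\gamma_1,\gamma_2\}$. For $w\in\Dp$ define
\[
b=\nabla\log|x|^{-\gamma}=-\frac{\gamma x}{|x|^2},\qquad
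Dw=\nabla w-wb,\qquad P[w]=P(Dw,wb).
\]
By Hardy's inequality, $wb$ and $Dw$ belong to $L^p(\R^N)$.

\begin{lemma}\label{lem:picone}
For every $w\in\Dp$ we have $J(w)=\int P[w]$.
\end{lemma}

\begin{proof}
Expanding the definition,
\[
P[w]=|\nabla w|^p+(p-1)\gamma^p\frac{|w|^p}{|x|^p}
+\gamma^{p-1}\frac{x}{|x|^p}\cdot\nabla|w|^p.
\]
Since $\operatorname{div}(x|x|^{-p})=(N-p)|x|^{-p}$, the integral of the
last term is $-(N-p)\gamma^{p-1}\int|w|^p|x|^{-p}$. This holds for
$w\in C_0^\infty(\R^N)$, and extends to $\Dp$ by density and Hardy's
inequality. Now use \eqref{eq:roots}.
\end{proof}

\section{Level set estimate}

Let $u$ be a weak solution of \eqref{eq:main}, and keep
$\gamma\in\{\gamma_1,\gamma_2\}$ fixed. Let $\eta:\R^N\to[0,1]$ be a
$1$-Lipschitz function whose gradient vanishes outside
$A=\{1\le|x|\le2\}$. For $k\ge1$ put
\[
\theta=\eta^N|x|^\gamma,\qquad E_k=\{\theta u>k\},\qquad
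I(k)=\int_{E_k}u^{p^*}.
\]
Note that $u>0$ and $\eta>0$ on $E_k$. On a first reading one may take
$\eta\equiv1$, in which case the error $e$ below is zero.

\begin{lemma}\label{lem:level}
For $1\le k<l$ we have
\begin{equation}\label{eq:level}
\Big(1-\frac kl\Big)^{2p}I(l)^{p/p^*}\le CI(k).
\end{equation}
\end{lemma}

\begin{proof}
Write $E=E_k$ and define
\[
s=\frac{k}{\max\{\theta u,k\}}\in(0,1],\qquad
v=su,\qquad\psi=(1-s^p)u,\qquad\varphi=(1-s)^2u.
\]
On $E$ we have $0<v=k/\theta<u$. Outside $E$ we have $v=u$ and
$\psi=\varphi=0$.

\smallskip
\emph{Step 1: admissibility.} By the chain rule,
$s\in W^{1,p}_{\rm loc}(\R^N\setminus\{0\})$, $\nabla s=0$ outside $E$, and
\[
u\nabla s=e-sDu\quad\text{on }E,\qquad\text{where }
e=-Nv\,\frac{\nabla\eta}{\eta}.
\]
On $E\setminus A$ we have $e=0$. On $E\cap A$ we have
$u\eta^\nu\ge u\eta^N>2^{-\gamma}$. Since $1+1/\nu=p^*/p$, this gives
$|e|+u|b|\le Cu/\eta\le Cu^{p^*/p}$ there. Consequently $e\in L^p(E)$, and
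\begin{equation}\label{eq:error}
G(|e|,v|b|)+G(|e|,u|b|)\le Cu^{p^*}\qquad\text{on }E.
\end{equation}
In particular $u\nabla s\in L^p(\R^N)$. For $F\in C^1([0,1])$, the function
$F(s)u\in L^{p^*}(\R^N)$ is absolutely continuous on almost every line
parallel to an axis, with gradient
$F(s)\nabla u+F'(s)u\nabla s\in L^p(\R^N)$. Hence $v,\psi,\varphi\in\Dp$.
Outside $E$ we have $\nabla v=\nabla u$ and $\nabla\psi=\nabla\varphi=0$,
while on $E$
\begin{gather*}
Dv=e,\qquad D\varphi=(1-s^2)Du-2(1-s)e,\\
\nabla\psi=\big(1+(p-1)s^p\big)\nabla u-ps^{p-1}\nabla v.
\end{gather*}

\smallskip
\emph{Step 2: the equation.} Young's inequality gives
$p(s|\nabla u|)^{p-1}|\nabla v|\le(p-1)s^p|\nabla u|^p+|\nabla v|^p$.
Therefore
\[
|\nabla u|^{p-2}\nabla u\cdot\nabla\psi\ge|\nabla u|^p-|\nabla v|^p,\qquad
|u|^{p-2}u\psi=|u|^p-|v|^p.
\]
Inserting $\psi$ in \eqref{eq:weak}, we get
$J(u)-J(v)\le\|Q\|_\infty I(k)$. Now $P[v]=P[u]$ outside $E$, and
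$P[v]\le Cu^{p^*}$ on $E$ by \eqref{eq:PG} and \eqref{eq:error}. So
Lemma \ref{lem:picone} yields
\begin{equation}\label{eq:energy}
\int_EP[u]=J(u)-J(v)+\int_EP[v]\le CI(k).
\end{equation}

\smallskip
\emph{Step 3: the Sobolev inequality.} On $E$, put $t=1-s\in(0,1)$ and
$a=\max\{|Du|,|e|\}$. Then $\varphi=t^2u$ and $|D\varphi|\le4ta$. By
monotonicity, homogeneity and \eqref{eq:doubling},
\[
G(|D\varphi|,\varphi|b|)\le G(4ta,t^2u|b|)=t^{2p}G(4a/t,u|b|)
\le4^{2p}G(a,u|b|).
\]
By \eqref{eq:PG} and \eqref{eq:error}, it follows that
$P[\varphi]\le C(P[u]+u^{p^*})$ on $E$. Outside $E$ we have $P[\varphi]=0$.
Thus \eqref{eq:coercive}, Lemma \ref{lem:picone} and \eqref{eq:energy} give
\[
\|\varphi\|_{p^*}^p\le CJ(\varphi)=C\int_EP[\varphi]\le CI(k).
\]
Finally, on $E_l$ we have $s<k/l$, hence $\varphi\ge(1-k/l)^2u$. This
proves \eqref{eq:level}.
\end{proof}

\begin{proposition}\label{prop:bound}
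There is $\delta=\delta(N,p,\mu,\|Q\|_\infty)>0$ such that, if $k\ge1$ and
$I(k)\le\delta$, then $\theta u\le2k$ in $\R^N$.
\end{proposition}

\begin{proof}
Let $k_j=(2-2^{-j})k$ and $I_j=I(k_j)$ for $j\ge0$. Since
$1-k_j/k_{j+1}\ge2^{-j-2}$, Lemma \ref{lem:level} gives
\[
I_{j+1}\le C_1\,4^{p^*j}I_j^{1+1/\nu}
\]
with $C_1=C_1(N,p,\mu,\|Q\|_\infty)$. Take $\delta=(4^NC_1)^{-\nu}$. As
$N/\nu=p^*$, induction gives $I_j\le4^{-Nj}\delta$. Hence
$I(2k)\le\lim_jI_j=0$, and $E_{2k}$ is a null set.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\epsilon_0=\delta^{1/p^*}$. Since $-u$ is also a solution, it suffices
to bound $u$ from above. For $\lambda>0$, the function
$u_\lambda(x)=\lambda^\nu u(\lambda x)$ solves \eqref{eq:main} with
coefficient $Q(\lambda x)$, and this scaling preserves $L^{p^*}$ norms. We
apply Proposition \ref{prop:bound} to $u_\lambda$, with $k=1$, in two cases.

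First take $\gamma=\gamma_1$, $\lambda=\rho/2$ and
$\eta=\min\{1,(2-|x|)^+\}$. Then $E_1\subset B_2$, so $I(1)\le\delta$ by
\eqref{eq:small}. Hence $u_\lambda\le2|x|^{-\gamma_1}$ for $|x|<1$, which
is \eqref{eq:origin}.

Next take $\gamma=\gamma_2$, $\lambda=1/\rho$ and
$\eta=\min\{1,(|x|-1)^+\}$. Then $E_1\subset\R^N\setminus B_1$, so again
$I(1)\le\delta$. Hence $u_\lambda\le2|x|^{-\gamma_2}$ for $|x|>2$, which is
\eqref{eq:infinity}.

For \eqref{eq:global}, apply the proposition to $u$ with $\eta\equiv1$ and
each root $\gamma$. This is possible for large $k$, because $I(k)\to0$ as
$k\to\infty$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Here we use two classical facts. A locally bounded weak solution of
$-\Delta_pu=f$ with $f$ locally bounded is $C^1$ \cite{T}. If moreover
$u\ge0$ and $f\ge0$ in a domain, then $u\equiv0$ or $u>0$ there \cite{Va}.
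By \eqref{eq:global}, we may therefore assume that $u$ is positive and
$C^1$ in $\R^N\setminus\{0\}$.

For $w\in C_0^\infty(\R^N\setminus\{0\})$, take $\psi=|w|^pu^{1-p}$ in
\eqref{eq:weak}. Young's inequality gives
$|\nabla u|^{p-2}\nabla u\cdot\nabla\psi\le|\nabla w|^p$, so
$J(w)\ge\int Qu^{p^*-p}|w|^p$. Since $p<N$, such $w$ are dense in $\Dp$,
and the inequality holds for all $w\in\Dp$.

Let $(\Omega,\gamma)$ be $(\{0<|x|<1\},\gamma_1)$ or
$(\{|x|>1\},\gamma_2)$. Put $w=\max\{u,m|x|^{-\gamma}\}$ in $\Omega$ and
$w=u$ elsewhere. Then $w\in\Dp$, because $\gamma_1<\nu<\gamma_2$ and
$u\ge m$ on $\partial B_1$. Thus $J(w)\ge\int Qu^{p^*}=J(u)$. As $Dw=0$ on
$\{w>u\}$, Lemma \ref{lem:picone} gives
\[
\int_{\{w>u\}}P[u]=J(u)-J(w)\le0.
\]
By \eqref{eq:PG}, $\nabla(|x|^\gamma u)=|x|^\gamma Du=0$ on $\{w>u\}$. So
$(m-|x|^\gamma u)^+$ is constant in the connected set $\Omega$. It vanishes
on $\partial B_1$, and therefore in $\Omega$.
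\end{proof}

\end{document}
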